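\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{question}[Th]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Fact}[Th]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gp}{\operatorname{G}_{\Q,\{p\}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fh}{\mathfrak{h}}

\title[Galois representations with image of small index]{Galois representations ramified at one prime with image of small index}
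\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how large the image of a Galois representation $\rho:\operatorname{Gal}(\bar{\Q}/\Q)\to\GL_n(\Z_p)$ unramified outside $p$ can be. If the index of irregularity of $p$ is at most $e$, we show that the image can contain a Sylow pro-$p$ subgroup of $\SL_n(\Z_p)$ as soon as $p\geq 2n+1+Ce\sqrt n$, where $C$ is an absolute constant. This was known for regular primes. For an arbitrary prime $p$ and large $n$, we construct $\rho$ whose image meets $\SL_n(\Z_p)$ in a subgroup whose index has $p$-part $p^{O(n\log n)}$. This is best possible among residually triangular representations, and we find the exact constant when $p$ is regular or equal to $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $n>1$ an integer, and let $\Gp$ be the Galois group of the maximal extension of $\Q$ unramified outside $p$ and $\infty$. Continuous representations
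\[\rho:\Gp\to\GL_n(\Z_p)\]
with open image are now known to exist for all odd $p$ and all $n$. To measure the size of the image, let $\delta(\rho)$ be the exponent of $p$ in the index of $\operatorname{im}\rho\cap\SL_n(\Z_p)$ in $\SL_n(\Z_p)$, with $\delta(\rho)=\infty$ if the index is infinite. Thus $\delta(\rho)=0$ means that the image contains a Sylow pro-$p$ subgroup of $\SL_n(\Z_p)$.

\begin{question}\label{question}
Given $p$ and $n$, how small can $\delta(\rho)$ be? When can it be zero?
\end{question}

Greenberg \cite{greenberg} attained $\delta(\rho)=0$ for regular primes $p\geq4\lfloor n/2\rfloor+1$, and Cornut and J.~Ray \cite{cornutray} extended his construction to other groups. Regularity is used there to know that a certain pro-$p$ Galois group is free. Let $\cC$ be the mod-$p$ class group of $\Q(\mu_p)$, and let the index of irregularity $e_p$ be the number of its non-zero eigenspaces. A.~Ray \cite[Theorem 1.2]{ray21} showed that if $e_p\leq e$ and $p\geq 2^{n+2+2e}+3$, then there are infinitely many $\rho$ whose image contains $\mathcal U_4$, where $\mathcal U_t:=\ker(\SL_n(\Z_p)\to\SL_n(\Z/p^t))$. Maire \cite{maire} obtained open image for all $n$ when $p\equiv3\pmod 4$. A.~Ray then treated $p\geq 7$ under a weak form of Vandiver's conjecture \cite{ray23}, and recently all odd $p$ unconditionally \cite{ray26}. In \cite{ray21,maire,ray23,ray26} the residual image has order prime to $p$, which forces $\delta(\rho)\geq n(n-1)/2$.

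We lift non-split triangular representations along the Iwahori filtration. For $m\geq1$ set
\[\cS_m:=\{g\in\SL_n(\Z_p)\mid n\,v_p((g-1)_{i,j})+j-i\geq m\text{ for all }i,j\}.\]
The group $\cS_1$ consists of the matrices which are upper unitriangular modulo $p$. It is a Sylow pro-$p$ subgroup of $\SL_n(\Z_p)$, and $[\cS_1:\cS_m]\leq p^{n(m-1)}$. We call $\rho$ \emph{residually triangular} if its reduction is conjugate under $\GL_n(\F_p)$ to an upper triangular representation. Euler's function is denoted by $\varphi$.

\begin{Th}\label{main}
Let $n>1$ and $e\geq 0$ be integers, $h:=\lfloor n/2\rfloor$, and $p$ an odd prime with $e_p\leq e$. Assume that one of the following holds:
\begin{enumerate}
\item $p\geq 4h+1+4e\min\{h-1,\,1000\sqrt h\}$,
\item $p\geq 4h+1$, Vandiver's conjecture holds for $p$, and $4e^2<\varphi\left(\frac{p-1}{2}\right)$.
\end{enumerate}
Then there are infinitely many non-isomorphic residually triangular representations $\rho:\Gp\to\GL_n(\Z_p)$ whose image contains $\cS_1$.
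\end{Th}

In comparison with \cite{ray21}, the group $\mathcal U_4$ is replaced by a Sylow subgroup, and the exponential bound on $p$ by $2n+1+O(e\sqrt n)$. Condition (1) holds whenever $p>2n(e+1)$, and it holds for every $p\geq5$ when $n\leq3$. The term $4h+1$ cannot be lowered, even for regular primes (Proposition \ref{sharp}). Condition (2) and the computations of \cite{hart} give Greenberg's full range for all primes below $2^{31}$, regular or not.

\begin{Th}\label{numerical}
Let $n>1$ and let $p$ be a prime with $4\lfloor n/2\rfloor+1\leq p<2^{31}$. Then there are infinitely many non-isomorphic $\rho:\Gp\to\GL_n(\Z_p)$ whose image contains $\cS_1$.
\end{Th}

Our last theorem makes no assumption on $p$. For odd $p$ set
\[\lambda_p:=1+\max\left\{1,\left\lfloor\frac{p-1}{4e_p+2}\right\rfloor\right\},\qquad d_p:=\frac{p+1}{2}+\dim_{\F_p}\cC,\]
and set $\lambda_2=d_2:=(1+\sqrt5)/2$.

\begin{Th}\label{index}
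Let $p$ be any prime.
\begin{enumerate}
\item Let $\epsilon>0$. For all $n\geq n_0(p,\epsilon)$ there are infinitely many non-isomorphic residually triangular $\rho:\Gp\to\GL_n(\Z_p)$ whose image is open and contains $\cS_m$ for some $m\leq(1+\epsilon)\log n/\log\lambda_p$. In particular,
\[\delta(\rho)\leq(1+\epsilon)\frac{n\log n}{\log\lambda_p}.\]
If $p$ is odd and $\lambda_p$ is replaced by $2$, then $n_0$ can be taken independent of $p$.
\item Every residually triangular $\rho:\Gp\to\GL_n(\Z_p)$ satisfies
\[\delta(\rho)\geq\frac{n\log n}{\log d_p}-O(n).\]
\end{enumerate}
\end{Th}

Thus, for every prime $p$, the least value of $\delta$ on residually triangular representations has order of magnitude $n\log n$. It is asymptotic to $n\log n/\log\frac{p+1}{2}$ if $p$ is odd and regular, and to $n\log n/\log\frac{1+\sqrt5}{2}$ if $p=2$.

The plan of making the lifting problem unobstructed, and of controlling the image through a graded Lie algebra, is taken from \cite{ray21}. The use of $n$ distinct odd or trivial characters to generate $\cS_1$ is due to Greenberg. The new ingredients are the two combinatorial constructions of Section \ref{comb}.

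We do not answer Question \ref{question} completely. We have not been able to remove $e$ from Theorem \ref{main} when $n\geq4$. The theorem does show that the bound $e_p=o(p)$, which to our knowledge is open, would give $\delta(\rho)=0$ for each $n$ and all large $p$. Also, our lower bounds apply only to residually triangular representations.

\section{The global lifting problem}

All representations are continuous. Let $\chi$ be the $p$-adic cyclotomic character, $\bar\chi$ its reduction and $G_0\subseteq\Gp$ the kernel of $\bar\chi$. We write $\F_p(k)$ for $\F_p(\bar\chi^k)$.

For integers $i=i_0+an$ and $j=j_0+bn$ with $1\leq i_0,j_0\leq n$, let $E(i,j)$ be the matrix with entry $p^{b-a}$ at $(i_0,j_0)$ and zeros elsewhere. We have $E(i+n,j+n)=E(i,j)$ and $E(i,j)E(j,k)=E(i,k)$, while $E(i,j)E(j',k)=0$ if $j\not\equiv j'\pmod n$. Let $\fP_m$ be the $\Z_p$-span of the $E(i,j)$ with $j-i\geq m$, and for $m\geq1$ set
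\[\cI_m:=1+\fP_m,\qquad L_m:=\fP_m/\fP_{m+1}\simeq\cI_m/\cI_{m+1}.\]
The $E(i,i+m)$ with $i\in\Z/n$ form an $\F_p$-basis of $L_m$, and $L:=\bigoplus_{m\geq1}L_m$ is a graded associative algebra. We have $\cS_m=\cI_m\cap\SL_n(\Z_p)$. The quotient $L_m^0:=\cS_m/\cS_{m+1}$ is all of $L_m$ if $n\nmid m$. If $n\mid m$, it consists of the elements whose coordinates sum to zero.

\begin{Def}
For a closed subgroup $H\subseteq\cI_1$, let $\Phi_m(H)$ be the image of $H\cap\cI_m$ in $L_m$.
\end{Def}

For $A\in\fP_l$ and $A'\in\fP_m$, the commutator of $1+A$ and $1+A'$ is congruent to $1+[A,A']$ modulo $\fP_{l+m+1}$. Writing $H'$ for the closed commutator subgroup of $H$, we deduce that
\begin{equation}\label{bracket}
[\Phi_l(H),\Phi_m(H)]\subseteq\Phi_{l+m}(H')\subseteq\Phi_{l+m}(H).
\end{equation}
The second part of the next lemma is known, cf.\ \cite{greenberg,cornutray}.

\begin{Lemma}\label{generate}
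Let $H$ be a closed subgroup of $\cS_1$.
\begin{enumerate}
\item If $2m_0<n$ and $\Phi_m(H)=L_m$ for $m_0\leq m\leq2m_0$, then $H$ contains $\cS_{m_0}$.
\item If $p$ is odd and $\Phi_1(H)=L_1$, then $H=\cS_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
As $H$ is closed, it contains $\cS_{m_0}$ once $\Phi_m(H)=L_m^0$ for all $m\geq m_0$. For $0<r<m$ we have
\begin{equation}\label{roots}
[E(i,i+r),E(i+r,i+m)]=\begin{cases}E(i,i+m)&\text{if }n\nmid m,\\ E(i,i+m)-E(i+r,i+r+m)&\text{if }n\mid m.\end{cases}
\end{equation}
For (1), use induction on $m>2m_0$. If $r\in\{m_0,m_0+1\}$ and $n\nmid m-r$, then the elements \eqref{roots} lie in $\Phi_m(H)$. When $n\nmid m$, at least one such $r$ exists and we obtain $L_m$. When $n\mid m$, both values of $r$ are allowed, and together they give $L_m^0$.

In (2), if $n\geq3$ then \eqref{roots} gives $\Phi_2(H)=L_2$, and (1) applies. If $n=2$, then \eqref{roots} with $r=1$ passes from odd to even degrees. The relation $[E(1,1)-E(2,2),E(i,i+1)]=\pm2E(i,i+1)$, multiplied by powers of $p$, passes from even to odd degrees.
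\end{proof}

Let $p$ be odd, and write $\cC(\bar\chi^i)$ for the $\bar\chi^i$-eigenspace of $\cC$. Vandiver's conjecture states that it is zero for even $i$. We use the following results \cite[Proposition 6.16, Theorems 6.17 and 10.9]{washington}.

\begin{Fact}\label{herbrand}
We have $\cC(\bar\chi^0)=\cC(\bar\chi)=0$. If $3\leq j\leq p-2$ is odd and $\cC(\bar\chi^j)\neq0$, then $p$ divides the numerator of the Bernoulli number $B_{p-j}$. If $i$ is even and $\cC(\bar\chi^i)\neq0$, then $\cC(\bar\chi^{1-i})\neq0$.
\end{Fact}

\begin{Def}
Let $\mathcal B$ be the set of $k\in\Z/(p-1)$ such that $\cC(\bar\chi^{1-k})$ or $\cC(\bar\chi^{1+k})$ is non-zero. A subset $K\subseteq\Z/(p-1)$ is \emph{unobstructed} if no difference of two of its elements lies in $\mathcal B$.
\end{Def}

Note that $\mathcal B=-\mathcal B$ and $|\mathcal B|\leq2e_p$. We write $\mathcal B_0$ and $\mathcal B_1$ for the sets of even and odd elements of $\mathcal B$.

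\begin{Lemma}\label{cohomology}
Let $p$ be odd.
\begin{enumerate}
\item If $k\notin\mathcal B$, then $H^2(\Gp,\F_p(k))=0$.
\item The set $\{0,1\}$ is unobstructed.
\item The number $\dim H^1(\Gp,\F_p(k))-\dim H^2(\Gp,\F_p(k))$ is $1$ if $k$ is odd or zero, and is $0$ otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
The field $\Q(\mu_p)$ is totally complex and has a single prime above $p$, which is principal. Hence $\Z[\mu_p,1/p]$ has trivial Brauer group, and the Kummer sequence gives $H^2(G_0,\mu_p)\simeq\cC$. Twisting and taking invariants, we get $H^2(\Gp,\F_p(k))\simeq\cC(\bar\chi^{1-k})$, which proves (1). For (2) we need $\cC(\bar\chi^i)=0$ for $i=0,1,2$. This is clear for $p=3$, and follows from Fact \ref{herbrand} and $B_2=1/6$ for $p\geq5$. Part (3) is the global Euler characteristic formula \cite[Theorem 8.7.4]{NSW}.
\end{proof}

\begin{Def}
A \emph{cyclic word} is an $n$-periodic sequence $w=(w_i)_{i\in\Z}$ of letters from a finite alphabet. A word $v$ of length $m$ \emph{occurs at} $i$ if $v=w_i\cdots w_{i+m-1}$, and is a \emph{factor} if it occurs somewhere. Set
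\[X_v:=\sum_{i\in\Z/n,\ v\text{ occurs at }i}E(i,i+m)\in L_m.\]
Let $\fh(w)\subseteq L$ be the Lie algebra generated by the $X_z$, as $z$ runs over the letters.
\end{Def}

We have $X_vX_{v'}=X_{vv'}$, and $X_v=0$ if $v$ is not a factor.

\begin{Prop}\label{lift}
Let $p$ be odd, and let $(k_i)_{i\in\Z/n}$ be elements of an unobstructed set such that each $w_i:=k_i-k_{i+1}$ is odd or zero. Then there are infinitely many non-isomorphic residually triangular $\rho:\Gp\to\GL_n(\Z_p)$ such that $\rho(G_0)\subseteq\cS_1$ and $\Phi_1(\rho(G_0))$ contains $X_z$ for every letter $z$ of $w$.
\end{Prop}

\begin{proof}
Let $T$ be the group of diagonal matrices with entries in $\mu_{p-1}$, and let $\tau:\Gp\to T$ be the Teichm\"uller lift of $\bar\chi^{k_1}\oplus\dots\oplus\bar\chi^{k_n}$. Through conjugation by $\tau$, the Galois group acts on $E(i,j)$ by $\bar\chi^{k_i-k_j}$, and hence on $X_z$ by $\bar\chi^z$. Lemma \ref{cohomology} shows that $H^2(\Gp,L_m^0)=0$ for all $m$. It also provides, for each letter $z$ of $w$, a cocycle $f_z$ with non-zero class in $H^1(\Gp,\F_p(z))$. Set $F:=\sum_zf_zX_z$, and consider the homomorphism
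\[(1+F)\tau:\Gp\to\cS_1T/\cS_2.\]
The obstruction to lifting from $\cS_1T/\cS_m$ to $\cS_1T/\cS_{m+1}$ lies in $H^2(\Gp,L_m^0)$. Lifting step by step, we obtain $\rho:\Gp\to\cS_1T$ with $\rho(G_0)\subseteq\cS_1$.

Now $\Phi_1(\rho(G_0))=F(G_0)$ is a Galois submodule of $\bigoplus_z\F_pX_z$. Each $f_z$ is non-zero on $G_0$, since $G_0$ has index prime to $p$. The characters $\bar\chi^z$ are distinct, so this submodule contains every $X_z$.

It remains to vary $\rho$. Choose $\sigma\in G_0$ with $f_z(\sigma)=1$ for all $z$, and put $\Pi:=\rho(\sigma)-1$. Then $\Pi\in\varpi\cI_1$, where $\varpi:=\sum_{i=1}^nE(i,i+1)$ is invertible over $\Q_p$ and satisfies $\varpi\fP_m=\fP_{m+1}$. For $j\geq1$, twist $\rho$ modulo $\cS_{jn+2}$ by the cocycle $f_{w_1}p^jE(1,2)$, which has values in $L_{jn+1}^0$. Lift the result to $\rho^{(j)}:\Gp\to\cS_1T$. Then
\[\Pi^{-1}(\rho^{(j)}(\sigma)-1)\equiv1+p^jE(2,2)\pmod{\fP_{jn+1}}.\]
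Hence $\det(\rho^{(j)}(\sigma)-1)/\det\Pi\equiv1+p^j\pmod{p^{j+1}}$, and the $\rho^{(j)}$ are pairwise non-isomorphic, even over $\bar\Q_p$.
\end{proof}

For $p=2$ we use instead a theorem of Mark\v{s}aitis \cite{mark}; see also \cite[Chapter 11]{koch}.

\begin{Fact}\label{two}
The maximal pro-$2$ quotient of $\operatorname{G}_{\Q,\{2\}}$ is the free pro-$2$ product of $\Z_2$ and $\Z/2$.
\end{Fact}

\begin{Lemma}\label{lifttwo}
Let $p=2$, and let $w$ be a cyclic word in the letters $x,y$ of which $yy$ is not a factor. Then there is $\rho:\operatorname{G}_{\Q,\{2\}}\to\cI_1$ such that $\Phi_1(\operatorname{im}\rho)$ contains $X_x$ and $X_y$.
\end{Lemma}

\begin{proof}
Regard $X_x$ and $X_y$ as matrices, and put $P:=\sum_{w_i=y}E(i+1,i+1)$, with $i\in\Z/n$. We have $X_y^2=PX_y=0$, $X_yP=X_y$ and $P^2=P$. Hence $1+X_y-2P$ is an involution, and $2P\in\fP_n\subseteq\fP_2$. Send the two generators in Fact \ref{two} to $1+X_x$ and $1+X_y-2P$.
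\end{proof}

\section{The choice of the residual representation}\label{comb}

For Theorem \ref{main} we need the letters $k_i-k_{i+1}$ to be distinct, but the $k_i$ themselves may repeat. We take them along a closed walk in a graph, which can have far fewer than $n$ vertices.

The \emph{type} of an odd residue $u\in\Z/(p-1)$ is the set $\{u,-u\}$. It is \emph{proper} if $u\neq-u$. The type of an edge between residues of opposite parity is the type of their difference. Put $M:=(p-1)/2$. There are $M$ residues of each parity and $\lfloor M/2\rfloor$ proper types.

\begin{Prop}\label{graph}
Under the hypotheses of Theorem \ref{main}, there is a connected graph whose vertices form an unobstructed set, and which has exactly $h$ edges, of distinct proper types.
\end{Prop}

\begin{proof}
\emph{Case 1: $p\geq4h+1+4e(h-1)$.} We build a star with centre $0$ and odd leaves $v_1=1,v_2,\dots,v_h$. Given $v_1,\dots,v_j$ with $1\leq j<h$, the next leaf must have proper type and avoid $\pm v_i$, $v_i+\mathcal B_0$ and $\mathcal B_1$. These exclude at most
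\[2j+j|\mathcal B_0|+|\mathcal B_1|\leq2(h-1)(e+1)<2\lfloor M/2\rfloor\]
residues, so a choice is possible. This case covers $e=0$, and we assume from now on that $e\geq1$.

\smallskip
\emph{Case 2: $p\geq4h+1+4000e\sqrt h$.} Let $\theta(v)$ be the type of $v$ if $v$ is odd, and the type of $v-1$ if $v$ is even. It is proper for all but at most two $v$. Say that $v$ and $v'$ \emph{conflict} if $v-v'\in\mathcal B$ or $\theta(v)=\theta(v')$. Each residue conflicts with at most $2e+4\leq6e$ residues, itself included. Call a set $K\supseteq\{0,1\}$ \emph{clean} if $\theta(v)$ is proper for all $v\in K$, and $\{0,1\}$ is the only pair of distinct elements of $K$ which conflict.

A clean set is unobstructed. Joining its odd elements to $0$ and its even elements to $1$ gives a spanning tree with edges of distinct proper types. By adding edges or deleting leaves, we see that it suffices to find a clean set whose differences represent at least $h$ proper types.

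Call a proper type \emph{good} if it does not meet $\mathcal B$. The number $g$ of good types satisfies
\[g-h\geq\lfloor M/2\rfloor-e-h\geq998e\sqrt h.\]
Put $s:=\lfloor\sqrt h\rfloor$, so that $h/4\leq s^2\leq M/2$. Let $K$ be clean, with
\begin{equation}\label{small}
6e(|K|+2s)\leq M/4.
\end{equation}
Choose even residues $a_1,\dots,a_s$ and odd residues $b_1,\dots,b_s$ independently and uniformly at random. Add to $K$ each chosen residue $v$ such that $\theta(v)$ is proper and $v$ conflicts with no element of $K$ and with none of the other $2s-1$ choices. The new set is clean.

Let $\{\pm u\}$ be a good type not represented by $K$; in particular $u\neq\pm1$. The $s^2$ events $b_j-a_i=u$ have probability $1/M$ and are pairwise independent. Condition on one of them and on the other $2s-2$ choices. Then $a_i$ is uniform among the even residues. It conflicts with $b_j=a_i+u$ only if $2a_i=1-u$, which has at most two solutions. So $a_i$ and $b_j$ are both added, except for at most $6e(|K|+2s-2)+4\leq M/4$ values of $a_i$. By inclusion and exclusion, the new set represents $\{\pm u\}$ with probability at least
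\[\frac{3s^2}{4M}-\frac{s^4}{2M^2}\geq\frac{s^2}{2M}\geq\frac{h}{8M}.\]
Hence for some choice, the number of unrepresented good types is multiplied by at most $1-h/(8M)$.

Start from $\{0,1\}$ and repeat this $r:=\lceil8M/(g-h)\rceil\leq9M/(g-h)$ times. Condition \eqref{small} holds at each stage, since
\[6e(2+2rs)\leq24er\sqrt h\leq216M/998<M/4.\]
At the end, at most $g/(1+rh/(8M))\leq g-h$ good types are unrepresented, as required.

\smallskip
\emph{Case 3: condition (2) of Theorem \ref{main} holds.} By Vandiver's conjecture $\mathcal B_1$ is empty. Thus $\mathcal B=2\mathcal B'$ for a symmetric set $\mathcal B'\subseteq\Z/M$ with $|\mathcal B'|\leq2e$. Let $b\in\mathcal B'$ and $d:=\gcd(b,M)$. If $jt=b$ with $t\in(\Z/M)^\times$ and $1\leq j\leq2e$, then $\gcd(j,M)=d$. There are at most $2e/d$ such $j$, and at most $d$ solutions $t$ for each. Since $4e^2<\varphi(M)$, some unit $t$ satisfies $jt\notin\mathcal B'$ for $1\leq j\leq2e$. Lift $t$ to a unit modulo $p-1$. Multiplication by $t$ preserves parity and permutes the proper types. Replacing $\mathcal B$ by $t^{-1}\mathcal B$, we may therefore assume that $A:=\{0,2,\dots,4e\}$ is unobstructed.

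Put $c_0:=0$ and $c_1:=2e+1$. As long as $c_j<h$, we choose an integer
\[c_{j+1}\in[c_j+e+1,\ c_j+2e+1]\quad\text{with}\quad c_{j+1}-c_i\notin\mathcal B'\ \text{ for }1\leq i\leq j.\]
To see that this is possible, note that the differences in question lie in $[1,h-1]$. As $h-1<M/2$, at most $e$ integers $b$ in this interval reduce to elements of $\mathcal B'$. For each such $b$, the numbers $c_i+b$ are at least $e+1$ apart, so they exclude at most one of the $e+1$ candidates.

The set consisting of $A$ and the residues $2c_j-1$ with $j\geq1$ is unobstructed. For each $c\in\{1,\dots,h\}$, take $j$ with $c_{j-1}<c\leq c_j$, and join $2c_j-1$ to $2(c_j-c)\in A$. The resulting types $\{\pm(2c-1)\}$ are distinct and proper, because $2h-1<M$. Discard isolated vertices. If $h\leq c_1$, the graph is a star. Otherwise $2c_1-1$ is joined to all of $A$, and the graph is again connected.
\end{proof}

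When $n$ is large compared to $p$, the letters must repeat. We then encode a de Bruijn sequence in $w$, so that each factor $v$ of logarithmic length occurs only once and $X_v$ is a basis vector of $L$. The difficulty is that $X_v$ is an associative monomial in the $X_z$, whereas only Lie polynomials are available. We overcome it by inserting synchronizing markers, a familiar device in coding theory.

\begin{Prop}\label{words}
Let $x,y,y'$ be letters with $x\neq y$ and $x\neq y'$; we allow $y=y'$. Let $\lambda>1$, and let $\cW$ be a set of words which is closed under concatenation, contains $x$ and $yx^iy'x$ for all $i\geq1$, and contains at least $\lambda^{c-2}$ words of each length $c\geq2$. For large $n$ there are a word in $\cW$ of length $n$, with periodic extension $w$, and an integer $m_0=(1+o(1))\log n/\log\lambda$, such that
\[L_m\subseteq\fh(w)\quad\text{for }m_0\leq m\leq2m_0.\]
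The lower bound on $n$ and the bound on the error term depend only on $\lambda$.
\end{Prop}

\begin{proof}
\emph{Construction.} Put $c:=\lfloor(\log n)^{1/5}\rfloor$ and $q:=\lfloor\log n\rfloor$. Choose $a\in[c+1,c+4]$ such that $p\nmid\binom{a+2}{2}$, which is possible for every prime $p$. Set
\[Z:=x^ayx^2,\qquad\mu:=yxy'\,Z\,y'x^3\in\cW.\]
A \emph{piece} is a word $yxy'xv$, where $v$ is empty or is a word in $\cW$ of length at most $c$. A \emph{block} is a concatenation of $c$ pieces of length $c+4$. There are at least $\lambda^{c(c-2)}$ blocks, all of length $b:=c(c+4)$. Put
\[\ell:=|\mu|+b,\qquad D:=\left\lfloor\frac{\lambda^{c(c-2)}}{3q}\right\rfloor,\qquad t:=\left\lceil\frac{\log n}{\log D}\right\rceil,\qquad m_0:=(t+4)\ell.\]
Then $\ell\sim c^2$ and $\log D\sim c^2\log\lambda$, so $m_0\sim\log n/\log\lambda$. For large $n$ we have
\begin{equation}\label{sizes}
40\ell^2\leq m_0\quad\text{and}\quad 2m_0/\ell<q/2.
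\end{equation}

Write $n=(N+1)\ell+j$ with $1\leq j\leq\ell$. We give each index $\nu\in\{1,\dots,N\}$ one of $D$ \emph{digits} and one of $3q$ \emph{colours}. The digits are chosen so that no string of $t$ consecutive digits is repeated. This is possible since $N\leq D^t$: take an initial segment of a de Bruijn sequence of order $t$ on $D$ symbols \cite{debruijn}. If $q<\nu\leq N-q$, the colour of $\nu$ is its residue modulo $q$. Each of the other $2q$ indices has a private colour. Fix an injection from pairs (digit, colour) to blocks, and let $u_\nu$ be the block attached to $\nu$. Let $u_0$ be a word of length $b+j$ made of pieces of lengths $4$ and $5$. Let $w$ be the periodic extension of
\[\mu u_0\,\mu u_1\cdots\mu u_N\in\cW.\]
Indices $\nu$ are read modulo $N+1$. We say that a word $v$ is \emph{realized} if $X_v\in\fh(w)$.

For a word $r=r_1\cdots r_k$ and $J\subseteq\{1,\dots,k\}$, let $r_J$ be the subword indexed by $J$, and let $r^J$ be the complementary subword written backwards. Expanding the brackets gives, for all non-empty words $\alpha$ and $\beta$,
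\begin{equation}\label{expand}
[[\cdots[X_\alpha,X_{r_1}],\dots,X_{r_k}],X_\beta]=\sum_J(-1)^{k-|J|}\left(X_{r^J\alpha r_J\beta}-X_{\beta r^J\alpha r_J}\right).
\end{equation}

\smallskip
\emph{Step 1: $Z$ occurs only at its place in the markers $\mu$, and is realized.} Consider the runs of $x$, possibly empty, between successive letters of $w$ other than $x$. The runs in a marker have lengths $1,a,2,3$. Two successive runs have total length at most $\max\{a+1,c+2,5\}=a+1$, except for the two runs of $Z$ in a marker. Hence these copies of $Z$ are the only factors of length $a+3$ with exactly one letter other than $x$. Bracketing $X_y$ with $X_x$ a total of $a+2$ times therefore gives $\pm\binom{a+2}{2}X_Z$.

\smallskip
\emph{Step 2: cells are realized.} The words between successive copies of $Z$ are $g_\nu:=y'x^3u_\nu yxy'$. For $1\leq\nu\leq N$, we call $C=Zg_\nu Z$ a \emph{cell} with index $\nu$. By Step 1, all occurrences of the word $C$ are at indices with the same digit and colour.

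Apply \eqref{expand} with $\alpha=\beta=Z$ and $r=g_\nu$. Any two copies of $Z$ are separated by at least $|g_\nu|$ letters. So only the terms $X_C$ and $\pm X_{Z\tilde g Z}$ can survive, where $\tilde g$ is $g_\nu$ written backwards. But $\tilde g$ begins with $y'xy$, while $Z$ is always followed by $y'xx$. Thus $C$ is realized.

Every occurrence of $C$ is preceded by $yxy'$ and followed by $y'x^3$. Hence
\[[X_C,[[X_{y'},X_x],X_x]]=X_{Cy'x^2}\quad\text{and}\quad[X_{y'},X_{Cy'x^2}]=X_{y'Cy'x^2},\]
so $C^+:=y'Cy'x^2$ is realized as well. Note that $C$ always has $y'$ on both sides, and $C^+$ always has $x$ on both sides. Both words have length at most $2\ell$, and successive cells begin at most $3\ell$ apart.

\smallskip
\emph{Step 3: if $\alpha$ and $\beta$ are realized and each contains a cell, then every factor $\alpha r\beta$ of length at most $2m_0$ is realized.} Fix a cell in $\alpha$ and a cell in $\beta$. We claim that the signed distance from the first to the second is the same wherever they occur together in a factor of length at most $2m_0$.

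By \eqref{sizes}, their indices in such a factor differ by less than $q/2$. Distinct indices of the same colour are at least $q$ apart. So if one of the two colours is private, both positions are determined modulo $n$. If neither is private, then $u_0$ does not lie between the two cells. Their distance is then $\ell$ times the difference of the indices, and the colours determine this difference. This proves the claim.

It follows that $\alpha r'\beta$ is not a factor if $|r'|<|r|$, and that $\beta r'\alpha$ is not a factor if $|r'|\leq|r|$. So the right side of \eqref{expand} is $X_{\alpha r\beta}$.

\smallskip
\emph{Step 4: at every position there begins a realized factor of length at most $20\ell^2$ which contains a cell, and at every position there ends one.} Suppose that a realized factor $\alpha$ containing a cell begins at $i+1$, with $|\alpha|\leq 20\ell^2-6\ell$, and let $z:=w_i$. Take the first cell $C$ such that $C^+$ lies entirely to the right of $\alpha$. Put $\beta:=C$ if $z=x$, and $\beta:=C^+$ otherwise. Then $\beta$ is never followed by $z$. The factor $\alpha r\beta$ which begins at $i+1$ and ends with this copy of $\beta$ is realized by Step 3, and
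\[[X_z,X_{\alpha r\beta}]=X_{z\alpha r\beta}.\]
We have moved the beginning one place to the left, and increased the length by at most $6\ell$. Every position is reached from the beginning of a cell in fewer than $3\ell$ moves, and $2\ell+18\ell^2\leq20\ell^2$. The assertion about endings is proved in the same way, with left and right exchanged.

\smallskip
\emph{Step 5: conclusion.} Let $v$ be the factor of length $m\in[m_0,2m_0]$ which occurs at $i$. By Step 4 and \eqref{sizes}, we can write $v=\alpha r\beta$ with $\alpha$ and $\beta$ as in Step 3. Hence $v$ is realized. Since $m\geq(t+4)\ell$, the word $v$ contains either $Zg_0Z$ or $t$ cells with consecutive indices. The former occurs once in each period because $g_0$ is longer than the other $g_\nu$. The latter does so by the choice of digits. Therefore $E(i,i+m)=X_v\in\fh(w)$.
\end{proof}

\section{Proof of Main Results}

\begin{proof}[Proof of Theorem \ref{main}]
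Take the graph of Proposition \ref{graph}, and replace each edge by two opposite arrows. The resulting directed graph has an Euler circuit, with successive vertices $k_1,\dots,k_{2h}$. The $2h$ differences along the circuit are odd and distinct, because the types are distinct and proper. If $n$ is odd, put $k_n:=k_{2h}$, which adds the single difference $0$. The $n$ letters $w_i=k_i-k_{i+1}$ are now distinct, so $X_{w_i}=E(i,i+1)$. Proposition \ref{lift} gives infinitely many $\rho$ with $\rho(G_0)\subseteq\cS_1$ and $\Phi_1(\rho(G_0))=L_1$. By Lemma \ref{generate}, we have $\rho(G_0)=\cS_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{numerical}]
By \cite{hart}, each prime $p<2^{31}$ satisfies Vandiver's conjecture and divides at most nine of $B_2,B_4,\dots,B_{p-3}$. Let $e$ be the number that it divides, so that $e_p\leq e$ by Fact \ref{herbrand}. The least primes with $e\geq1,2,3,4$ are $37$, $157$, $491$, $12613$ respectively \cite{johnson}. We check that $4e^2<\varphi(M)$, where $M=(p-1)/2$. For $e\leq2$ this holds because $\varphi(M)>4$ for $M>12$, and $\varphi(M)>16$ for $M>60$. Since $M<2^{30}$ has at most nine distinct prime factors, $\varphi(M)>0.16M$. This exceeds $36$ if $M\geq245$ and $324$ if $M\geq6306$, which settles $3\leq e\leq9$. Thus condition (2) of Theorem \ref{main} is satisfied.
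\end{proof}

For odd $p$, the units of $\Z[\mu_p,1/p]$ modulo $p$-th powers have dimension $(p+1)/2$. Kummer theory therefore gives $\dim\operatorname{Hom}(G_0,\F_p)=d_p$, so every pro-$p$ quotient of $G_0$ is generated by $d_p$ elements.

\begin{proof}[Proof of Theorem \ref{index}]
We begin with (1). Let $p$ be odd and $s:=\lambda_p-1$. There is an unobstructed set $K\supseteq\{0,1\}$ with $s$ elements of each parity. For $s=1$ this is Lemma \ref{cohomology}. For $s>1$ we add elements one at a time. At each stage, the number of excluded residues of the required parity is at most
\[(s-1)(1+|\mathcal B_0|)+s|\mathcal B_1|<s(2e_p+1)\leq(p-1)/2.\]
Consider the walks in $K$ from $0$ to $0$ in which every step is odd or zero, and let $\cW$ consist of their words of differences $k_i-k_{i+1}$. There are $s+1$ choices for each step, and any vertex can be joined to $0$ in exactly two steps. So $\cW$ satisfies the hypotheses of Proposition \ref{words} with $\lambda=\lambda_p$ and $(x,y,y')=(0,-1,1)$. Taking $K=\{0,1\}$ instead gives $\lambda=2$ for every odd $p$, and hence the assertion about uniformity.

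If $p=2$, let $y'=y$, and let $\cW$ consist of the words in $x,y$ in which every $y$ is followed by $x$. These are counted by the Fibonacci numbers, and the hypotheses hold with $\lambda=\lambda_2$.

In both cases let $w$ and $m_0$ be given by Proposition \ref{words}, with $n$ so large that $2\leq m_0<n/2$. Proposition \ref{lift} or Lemma \ref{lifttwo} gives $\rho$ such that $H:=\rho(G_0)$ lies in $\cI_1$ and $\Phi_1(H)$ contains every $X_z$. By \eqref{bracket}, $\Phi_m(H')$ contains the degree $m$ part of $\fh(w)$ for all $m\geq2$. Since $H'\subseteq\cS_1$, Lemma \ref{generate} shows that $H'\supseteq\cS_{m_0}$. The twists $\rho\otimes\chi^j$ with $j\geq1$ are residually triangular, and their images contain $H'$. Their determinants are distinct and have open image. So these twists are pairwise non-isomorphic and have open image in $\GL_n(\Z_p)$.

We now prove (2). We may assume that the reduction $\bar\rho$ is upper triangular. By the Kronecker--Weber theorem, its diagonal characters are powers of $\bar\chi$. Hence $Q:=\bar\rho(G_0)$ lies in the group $U$ of upper unitriangular matrices over $\F_p$, and is the Sylow $p$-subgroup of the image of $\bar\rho$. It follows that $p^{\delta(\rho)}\geq[U:Q]$.

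Choose generators $1+Y_i$ of $Q$. If $p$ is odd, $d_p$ of them suffice. If $p=2$, Fact \ref{two} allows us to take two, with $Y_1^2=0$. In both cases the number of non-zero monomials of length less than $m$ in the $Y_i$ is $O(d_p^m)$. Every element of $Q$ is a linear combination of monomials, and those of length at least $m$ vanish on the first $m-1$ superdiagonals. Consider the quotient of $U$ which records these superdiagonals. It has order $p^{(n-1)+\dots+(n-m+1)}$, and the image of $Q$ in it has order $p^{O(d_p^m)}$. Taking $m=\lceil\log n/\log d_p\rceil$, we obtain
\[\delta(\rho)\geq\sum_{j=1}^{m-1}(n-j)-O(d_p^m)\geq\frac{n\log n}{\log d_p}-O(n).\qedhere\]
\end{proof}

Finally, we record why the main term in Theorem \ref{main} is sharp. Compare the criterion of \cite{cornutray} for adjoint groups.

\begin{Prop}\label{sharp}
Let $p$ be odd, and let $\rho:\Gp\to\GL_n(\Z_p)$ be residually triangular with $\delta(\rho)=0$. Then $n\leq d_p$. If $p$ is regular, then $p\geq4\lfloor n/2\rfloor+1$.
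\end{Prop}

\begin{proof}
We may assume that $\bar\rho$ is upper triangular, with diagonal characters $\bar\chi^{k_i}$. Then $\rho(G_0)\subseteq\cI_1$ is normal of index prime to $p$ in the image of $\rho$. It therefore contains a Sylow pro-$p$ subgroup of $\SL_n(\Z_p)$, which must be $\cS_1$. So $G_0$ maps equivariantly onto $L_1=\bigoplus_{i\in\Z/n}\F_p(k_i-k_{i+1})$, and $n\leq d_p$.

Moreover, a residue $z$ occurs at most $\dim H^1(\Gp,\F_p(z))$ times among the $k_i-k_{i+1}$. If $p$ is regular, Lemma \ref{cohomology} shows that these $n$ differences are distinct, and that each is odd or zero. Their sum is zero, so exactly $2\lfloor n/2\rfloor$ of them are odd. Hence $2\lfloor n/2\rfloor\leq(p-1)/2$.
\end{proof}

\end{document}
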